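\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hf}{\tfrac12}

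\begin{document}

\title{Approximate Ranks of Clebsch--Gordan Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clebsch--Gordan tensors describe the rotation equivariant bilinear maps.
We determine the approximate rank of the tensor that couples all degrees up to $L$.
For each fixed relative error it is $\Theta(L^2)$, compared with the bound $O(L^4)$ available before.
An inverse polynomial error on every coupling path costs only a polylogarithmic factor more,
both in rank and in arithmetic operations, and the approximating tensors are exactly equivariant.
We also show that a single coupling path can be evaluated to accuracy $\eps$ with
$O(L^{4/3}\log^2(L/\eps))$ operations instead of $O(L^2)$.
The same bound holds for all convolutions whose bounded weights satisfy a Jacobi recurrence of bounded degree.
We end with some questions.
\end{abstract}

\keywords{Clebsch--Gordan coefficient, tensor rank, exponential sum, weighted convolution}
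\subjclass[2020]{15A69, 22E70, 65T50, 68Q25}
\maketitle

\section{Introduction}

\subsection{Ranks and costs of tensors}

A tensor $\mT\in\C^{n_1}\otimes\C^{n_2}\otimes\C^{n_3}$ defines the bilinear map
$\mT(u,v)_k=\sum_{i,j}\mT_{ijk}u_iv_j$.
Its \emph{rank}, or cp rank, is the least $r$ for which $\mT$ is a sum of $r$ outer products of vectors.
Its \emph{cost}, written $\cost(\mT)$, is the least number of arithmetic operations in a
straight-line program over $\C$ that evaluates the bilinear map.
As usual \cite{BCS}, constants that depend only on $\mT$ are regarded as precomputed.

In numerical work it is enough to decompose a nearby tensor.
With $\|\cdot\|$ the Frobenius norm, the \emph{approximate rank} of $\mT$ is
\[
\rank_\eps(\mT)\coloneqq\min\{\rank(\mT'):\ \|\mT-\mT'\|\le\eps\}.
\]
Such a $\mT'$ satisfies $\|\mT(u,v)-\mT'(u,v)\|\le\eps\|u\|\|v\|$ for all $u,v$.
The rank needed for \emph{relative} error $\eps$ is $\rank_{\eps\|\mT\|}(\mT)$.

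\subsection{Clebsch--Gordan tensors}

Let $V_l=\C^{2l+1}$ be the irreducible representation of $\mathrm{SO}(3)$ of degree $l$,
with its standard orthonormal basis $e_{l,m}$, $|m|\le l$.
A \emph{path} is a triple $\ell=(l_1,l_2,l_3)$ with $|l_1-l_2|\le l_3\le l_1+l_2$.
For each path there is, up to scale, one equivariant bilinear map $V_{l_1}\times V_{l_2}\to V_{l_3}$.
Its tensor is
\[
\mC_\ell\coloneqq\sum_{m_1+m_2=m_3}C^{l_3,m_3}_{l_1,m_1;l_2,m_2}\;
e_{l_1,m_1}\otimes e_{l_2,m_2}\otimes e_{l_3,m_3},
\]
whose entries are the Clebsch--Gordan coefficients in the Condon--Shortley convention.
In the language of binary forms, $\mC_\ell$ is a normalized transvectant.

\begin{definition}
Let $\Pi_L$ be the set of paths in $\{0,\dots,L\}^3$. For weights $w\in\C^{\Pi_L}$, put
\[
\mM_L(w)\coloneqq\sum_{\ell\in\Pi_L}w_\ell\,\mC_\ell\ \in\ (V_0\oplus\dots\oplus V_L)^{\otimes3}.
\]
The \emph{Clebsch--Gordan tensor} $\mM_L$ is the one whose weights all equal $1$.
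\end{definition}

Each side of $\mM_L$ has dimension $(L+1)^2$.
Evaluating these tensors is a main expense of rotation equivariant neural networks.
The rule $m_1+m_2=m_3$ gives cost $O(L^2)$ for one path and $O(L^5)$ for all paths \cite{Cobb,Xie25}.
Xie, Daigavane, Kotak and Smidt \cite{Xie26} lowered the second bound to $O(L^4\log^2L)$.
This is nearly optimal when the outputs of different paths are kept apart, since they then fill $\Theta(L^4)$ coordinates.
That obstruction applies neither to $\mM_L$ nor to a single path.

Lin et al.\ \cite{Lin} proposed to replace $\mM_L$ by a tensor of low rank, and left the necessary rank undetermined.
They record the general upper bound $(L+1)^4$ and adopt the value $7L^2$ after experiments with small $L$.
Their approximations are found by optimization and are only approximately equivariant.

Another approach uses integrals over the sphere.
It starts from the Gaunt product of Luo, Chen and Krishnapriyan \cite{Luo},
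and was extended to the paths with $l_1+l_2+l_3$ odd in \cite{BLD,HWT,Xie26}; see also \cite{LZZA}.
An integral multiplies each path by its own constant, and the method is fast when the desired weights,
divided by these constants, have low rank as a function of $(l_1,l_2,l_3)$.
To obtain $\mM_L$ one must therefore approximate the reciprocals of the constants.
Heyraud, Weller-Davies and Tilly \cite[Section~5]{HWT} formulated this problem.
For $L<20$ they found numerical fits of rank one and two that have the correct order of magnitude.
Theirs is the closest earlier work to Section~\ref{sec:full}.

\subsection{Contributions}

We are concerned with two questions.
\begin{itemize}
\item How does the approximate rank of $\mM_L$ grow with $L$?
\item Can a single path be evaluated in subquadratic time?
\end{itemize}

First, we answer the former question (Theorem~\ref{thm:full}).
For relative error $\eps$, the rank lies between $(1-\eps^2)(L+1)^2/8$ and $O(L^2\log^8(1/\eps))$.
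So the quadratic growth chosen in \cite{Lin} is both necessary and sufficient, and equivariance need not be given up.
To have relative error $\eps$ on every path, rank and cost $L^2\log^{O(1)}(L/\eps)$ are enough.
This solves the normalization problem of \cite{HWT} to any accuracy.

Second, we prove that a single path has approximate rank $O(L^{4/3}\log(L/\eps))$,
with one more logarithm in the cost (Corollary~\ref{cor:path}).
We know of no earlier subquadratic bound that holds for all paths.
It follows from a general result on weighted convolutions (Theorem~\ref{thm:conv}).

Section~\ref{sec:pre} collects the classical facts that we use.
The two results are proved in Sections~\ref{sec:full} and~\ref{sec:path},
apart from one lemma that is deferred to the Appendix.
Section~\ref{sec:end} says what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection*{Notation}
Throughout, $L\ge2$, $0<\eps\le1/2$, $\ii=\sqrt{-1}$ and $\N=\{0,1,2,\dots\}$.
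We write $X\asymp Y$ if $X=O(Y)$ and $Y=O(X)$.
A function of $\ell$ is \emph{separable} if it has the form $w_1(l_1)w_2(l_2)w_3(l_3)$.
Multiplying the weights by a separable function only rescales coordinates.
Hence it does not increase the rank of $\mM_L(w)$, and it adds $O(L^2)$ to the cost.

\subsection{Angular momentum}

The identities in this subsection are classical; see \cite{SG1,VMK}.
For fixed $l_1,l_2$, the Clebsch--Gordan coefficients form a real orthogonal matrix,
with rows $(l_3,m_3)$ and columns $(m_1,m_2)$.
In particular $\|\mC_\ell\|^2=2l_3+1$.
The row $(l_3,m_3)$ is an eigenvector, with eigenvalue $l_3(l_3+1)$, of the Casimir operator $\Omega$ on $V_{l_1}\otimes V_{l_2}$.
The matrix of $\Omega$ is symmetric. Its diagonal entry at $(m_1,m_2)$, and its entry joining $(m_1,m_2)$ to $(m_1+1,m_2-1)$, are
\begin{equation}\label{eq:casimir}
l_1(l_1+1)+l_2(l_2+1)+2m_1m_2,\qquad
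\sqrt{(l_1-m_1)(l_1+m_1+1)(l_2+m_2)(l_2-m_2+1)},
\end{equation}
respectively, and it has no other entries.

Put $\psi_l(m)\coloneqq C^{l,0}_{l_1,m;l_2,-m}$. Then $\psi_l(-m)=(-1)^{l_1+l_2+l}\psi_l(m)$, and
\begin{equation}\label{eq:rec}
m\,\psi_l(m)=\eta_{l+1}\psi_{l+1}(m)+\eta_l\psi_{l-1}(m),\qquad
\eta_l=\frac12\sqrt{\frac{\big(l^2-(l_1-l_2)^2\big)\big((l_1+l_2+1)^2-l^2\big)}{4l^2-1}}.
\end{equation}
A path is \emph{even} or \emph{odd} according to the parity of $l_1+l_2+l_3$. In both cases we set
\[
g\coloneqq\big\lfloor (l_1+l_2+l_3)/2\big\rfloor,\qquad k_i\coloneqq g-l_i\quad(i=1,2,3).
\]
The triangle inequalities say that $k_1,k_2,k_3\ge0$. For an even path,
\begin{equation}\label{eq:000}
\psi_{l_3}(0)=(-1)^{k_3}\sqrt{2l_3+1}\;\frac{g!}{k_1!\,k_2!\,k_3!}
\sqrt{\frac{(2k_1)!\,(2k_2)!\,(2k_3)!}{(2g+1)!}}.
\end{equation}

Let $D^l_{m,s}$ be the Wigner functions on $\mathrm{SO}(3)$, taken to be zero if $|m|>l$ or $|s|>l$. They satisfy
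\begin{equation}\label{eq:product}
D^{l_1}_{m_1,s}\,D^{l_2}_{m_2,-s}
=\sum_l\psi_l(s)\,C^{l,m_1+m_2}_{l_1,m_1;l_2,m_2}\,D^l_{m_1+m_2,0}.
\end{equation}
The functions $D^l_{m,0}$ descend to spherical harmonics of degree $l$ on the sphere.
They are orthogonal, and their mean square is $1/(2l+1)$.

\subsection{Fast transforms}\label{ssc:fast}

A discrete Fourier transform of any length $n$ costs $O(n\log n)$ operations \cite{Blu}.
If polynomials $P_0,\dots,P_{n-1}$ obey a three-term recurrence of the kind satisfied by orthogonal polynomials,
then the matrix $(P_l(x_j))$ of their values at any $n$ points can be applied to a vector with $O(n\log^2n)$ operations \cite{DHR}.
The same holds for its transpose, by the transposition principle \cite{BCS}.

\subsection{Completely monotone functions}

A smooth function $h$ on $[0,\infty)$ is \emph{completely monotone} if $(-1)^jh^{(j)}\ge0$ for all $j\in\N$.
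By Bernstein's theorem, this means that $h(x)=\int e^{-xt}\,d\nu(t)$ for a finite positive measure $\nu$ on $[0,\infty)$.
The class is closed under products, and it contains every positive $h$ for which $-(\log h)'$ is completely monotone \cite{SSV}.

We need the two functions
\[
p(x)\coloneqq\left(\frac{\Gamma(x+1/2)}{\sqrt\pi\,\Gamma(x+1)}\right)^{1/2},\qquad
q(x)\coloneqq\left(\frac{\sqrt\pi\,\Gamma(x+1)}{2\,\Gamma(x+3/2)}\right)^{1/2}.
\]
Both are completely monotone, because for $c>0$
\[
\frac{d}{dx}\log\frac{\Gamma(x+c+1/2)}{\Gamma(x+c)}=\int_0^\infty\frac{e^{-(x+c)t}}{1+e^{-t/2}}\,dt .
\]
By Stirling's formula, $p(x)\asymp q(x)\asymp(1+x)^{-1/4}$. For $k\in\N$ we have
\begin{equation}\label{eq:pq}
p(k)^2=4^{-k}\binom{2k}{k},\qquad q(k)^{-2}=(2k+1)\,p(k)^2=(2k+2)\,p(k+1)^2 .
\end{equation}

\section{Approximate ranks for all paths together}\label{sec:full}

We start from two tensors of rank $O(L^2)$ that together contain every path, though with the wrong weights.
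We then correct the weights by short sums of separable functions.

\subsection{Integrals over the sphere}

Put $c_\ell\coloneqq\psi_{l_3}(0)$ if $\ell$ is even, and $c_\ell\coloneqq\psi_{l_3}(1)$ if $\ell$ is odd. Let
\[
\mG_{\rm even}\coloneqq\sum_{\ell\in\Pi_L\text{ even}}c_\ell\,\mC_\ell,\qquad
\mG_{\rm odd}\coloneqq\sum_{\ell\in\Pi_L\text{ odd}}c_\ell\,\mC_\ell .
\]
The next lemma restates the integral formulas of \cite{HWT,Luo,Xie26}. We include a proof to fix the normalization.

\begin{lemma}\label{lem:gaunt}
The tensors $\mG_{\rm even}$ and $\mG_{\rm odd}$ have rank $O(L^2)$ and cost $O(L^2\log^2L)$.
\end{lemma}

\begin{proof}
Take $3L+1$ equally spaced longitudes $\phi$ and $2L$ Gauss--Legendre nodes for $\cos\theta$.
The product rule, with weights $\omega_j$, gives the mean of every polynomial of degree at most $3L$ on the sphere.
Let $R_j$ be the rotation with Euler angles $(\phi,\theta,0)$ at the $j$-th node.
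By \eqref{eq:product} and orthogonality, for $l_1,l_2,l_3\le L$,
\[
(2l_3+1)\sum_j\omega_j\,D^{l_1}_{m_1,s}(R_j)\,D^{l_2}_{m_2,-s}(R_j)\,\overline{D^{l_3}_{m_3,0}(R_j)}
=\psi_{l_3}(s)\,C^{l_3,m_3}_{l_1,m_1;l_2,m_2}.
\]
This writes $\mG_s\coloneqq\sum_\ell\psi_{l_3}(s)\,\mC_\ell$ as a sum of $O(L^2)$ outer products.
The parity of $\psi_l$ gives $\mG_{\rm even}=\mG_0$ and $\mG_{\rm odd}=(\mG_1-\mG_{-1})/2$.

For fixed $m$ and $s$, the function $D^l_{m,s}(\phi,\theta,0)$ is the product of $e^{-\ii m\phi}$,
a function of $\theta$ that does not depend on $l$,
and a multiple of a Jacobi polynomial in $\cos\theta$ whose parameters do not depend on $l$.
So each of the three linear maps in the decomposition consists of diagonal scalings,
$O(L)$ polynomial transforms and $O(L)$ Fourier transforms, all of length $O(L)$.
The cost bound follows from Subsection~\ref{ssc:fast}.
\end{proof}

\begin{lemma}\label{lem:factor}
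Let $\Lambda\coloneqq\sqrt{l_1(l_1+1)l_2(l_2+1)}$. Then
\begin{align}
\frac1{c_\ell}&=\frac{(-1)^{k_3}}{\sqrt{2l_3+1}}\;(2g+1)\,(p^2q)(g)\prod_{i=1}^3(2k_i+1)\,(pq^2)(k_i)
&&\text{if $\ell$ is even},\label{eq:even}\\
\frac1{c_\ell}&=\frac{2(-1)^{k_3}\Lambda}{\sqrt{2l_3+1}}\;p(g+1)\prod_{i=1}^3q(k_i)
&&\text{if $\ell$ is odd}.\label{eq:odd}
\end{align}
\end{lemma}

\begin{proof}
For an even path $k_1+k_2+k_3=g$, so \eqref{eq:000} and \eqref{eq:pq} give
\begin{equation}\label{eq:ceven}
\psi_{l_3}(0)=(-1)^{k_3}\sqrt{2l_3+1}\;p(k_1)\,p(k_2)\,p(k_3)\,q(g).
\end{equation}
Since $(2k+1)p(k)^2q(k)^2=1$, this is \eqref{eq:even}.

Let $\ell$ be odd and write $l=l_3$. Then $l_1,l_2\ge1$, and $(l_1,l_2,l\pm1)$ are even paths.
Apply $\Omega$ to both sides of \eqref{eq:rec} and evaluate at $m=0$.
By \eqref{eq:casimir} and $\psi_l(-1)=-\psi_l(1)$, we get
\[
2\Lambda\,\psi_l(1)=(l+1)(l+2)\,\eta_{l+1}\psi_{l+1}(0)+(l-1)l\,\eta_l\psi_{l-1}(0).
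\]
Equation \eqref{eq:rec} at $m=0$ gives $\eta_l\psi_{l-1}(0)=-\eta_{l+1}\psi_{l+1}(0)$.
Therefore $\Lambda\psi_l(1)=(2l+1)\eta_{l+1}\psi_{l+1}(0)$. Here
\begin{align*}
\eta_{l+1}^2&=\frac{(2k_1+2)(2k_2+2)(2k_3+1)(2g+3)}{4(2l+1)(2l+3)},\\
\psi_{l+1}(0)&=(-1)^{k_3}\sqrt{2l+3}\;p(k_1+1)\,p(k_2+1)\,p(k_3)\,q(g+1),
\end{align*}
the latter by \eqref{eq:ceven}. Using \eqref{eq:pq} on each of the four factors, we obtain \eqref{eq:odd}.
\end{proof}

\subsection{Exponential sums}

The difficult factors in Lemma~\ref{lem:factor} are Hankel tensors up to the reversal of an index:
each depends on one sum $\pm l_1\pm l_2\pm l_3$.
An exponential of such a sum is separable.
Moreover, we only need these factors at paths, where their arguments are nonnegative.
On that range they are completely monotone, and few exponentials suffice.

Both ideas have precedents. Smith and Zaldarriaga \cite{SZ} use Laplace integrals to separate variables in bispectra,
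and Townsend, Webb and Olver \cite{TWO} exploit the low numerical rank of Hankel matrices made of gamma quotients.
Gauss rules on geometric intervals are a standard source of exponential sums, see for example \cite{Li}.
We need a version whose error is relative and one-sided.

\begin{lemma}\label{lem:exp}
Let $h$ be completely monotone with $h(x/2)=O(h(x))$ on $[0,\infty)$, and let $0\le A\le B$ be integers.
There is a sum $\tilde h(x)=\sum_{r=1}^R\lambda_re^{-t_rx}$, with $\lambda_r>0$ and $t_r\ge0$, such that
\[
\tilde h(k)\le h(k)\quad(k\in\N),\qquad \tilde h(k)\ge(1-\eps)h(k)\quad(k\in\N,\ A\le k\le B),
\]
and
\[
R=O\Big(\log\frac1\eps\cdot\log\frac{B+1}{\eps(A+1)}\Big).
\]
\end{lemma}

\begin{proof}
Write $h(x)=\int e^{-xt}d\nu(t)$ and let $s\ge1$ be an integer.
Put $\tau_j=(5/4)^j/(B+1)$, and let $N$ be the least index with $\tau_N\ge4s/(A+1)$.
Divide $[0,\infty)$ into $I_0=[0,\tau_0]$, the intervals $I_j=(\tau_{j-1},\tau_j]$ for $1\le j\le N$, and $I_\infty=(\tau_N,\infty)$.
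On each bounded interval, replace $\nu$ by its $s$-point Gauss rule; if $\nu$ is supported on at most $s$ points there, leave it unchanged.
On $I_\infty$, replace $\nu$ by one atom that has the same mass and the same mean of $e^{-t}$.
Let $\tilde h$ be the Laplace transform of the new measure $\tilde\nu$, and set
\[
E_j(k)\coloneqq\int_{I_j}e^{-kt}\,d(\nu-\tilde\nu)(t).
\]

For $k\in\N$ we have $E_j(k)\ge0$.
For finite $j$ this follows from the error formula of the Gauss rule, as the derivative of order $2s$ of $e^{-kt}$ is nonnegative.
For $j=\infty$ it is Jensen's inequality for $z\mapsto z^k$. Thus $\tilde h(k)\le h(k)$.

Now let $A\le k\le B$. We claim that
\begin{equation}\label{eq:Ej}
E_j(k)\le2^{-s}\int_{I_j}e^{-kt/2}\,d\nu(t)\qquad\text{for all }j.
\end{equation}
For finite $j$, let $T$ be the Taylor polynomial of $e^{-kt}$ at $\tau_j$ of degree $2s-1$. On $I_j$,
\[
0\le e^{-kt}-T(t)\le e^{-kt}\,\frac{(k(\tau_j-t))^{2s}}{(2s)!}.
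\]
The Gauss rule is positive and integrates $T$ exactly, so $E_j(k)\le\int_{I_j}(e^{-kt}-T)\,d\nu$.
For $j=0$ the fraction above is at most $1/(2s)!\le2^{-s}$.
For $j\ge1$ we have $\tau_j-t\le t/4$, so it is at most $4^{-s}e^{kt/2}$.
This proves \eqref{eq:Ej} for finite $j$.
Next, $E_\infty(0)=0$. If $k\ge1$, then $k\ge(A+1)/2$, and so $e^{-kt}\le e^{-s}e^{-kt/2}$ on $I_\infty$.
The claim follows.

Summing \eqref{eq:Ej} gives $h(k)-\tilde h(k)\le2^{-s}h(k/2)$, which is at most $\eps h(k)$ for some $s=O(\log(1/\eps))$.
The number of atoms is at most $s(N+1)+1$.
\end{proof}

\subsection{The decomposition}

\begin{algorithm}\label{alg:full}
Given $L$, $\eps$ and an integer $A$ with $0\le A\le L$, proceed as follows.
\begin{itemize}
\item[Step 1:] Apply Lemma~\ref{lem:exp}, with $B=2L$ and accuracy $\eps/4$,
to the four functions $p^2q$, $pq^2$, $p(\cdot+1)$ and $q$.
\item[Step 2:] Substitute the exponential sums for these functions in the right-hand sides of \eqref{eq:even} and \eqref{eq:odd}.
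Expand the two results into sums of separable functions.
\item[Step 3:] For each separable term, multiply the weights of $\mG_{\rm even}$ or $\mG_{\rm odd}$, respectively, by that term.
Output the sum of all these tensors, each decomposed as in Lemma~\ref{lem:gaunt}.
\end{itemize}
\end{algorithm}

\begin{theorem}\label{thm:full}
The following hold with absolute implied constants.
\begin{itemize}
\item[(i)] There are weights $w_\ell\in[0,1]$ such that $\|\mM_L-\mM_L(w)\|\le\eps\|\mM_L\|$ and
\[
\rank\mM_L(w)=O\big(L^2\log^8(1/\eps)\big).
\]
\item[(ii)] There are weights $w_\ell\in[1-\eps,1]$ such that
\[
\rank\mM_L(w)=O\big(L^2\log^4(1/\eps)\log^4(L/\eps)\big).
\]
\item[(iii)] Every tensor $\mT$ with $\|\mM_L-\mT\|\le\eps\|\mM_L\|$ has rank at least $(1-\eps^2)(L+1)^2/8$.
\end{itemize}
In {\rm(i)} and {\rm(ii)}, the cost of $\mM_L(w)$ is at most $O(\log^2L)$ times the stated bound on its rank.
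\end{theorem}

\begin{proof}
The four functions in Step~1 are completely monotone and comparable to a power of $1+x$, so Lemma~\ref{lem:exp} applies.
Let $R$ be the largest length of the four sums.
On paths of one parity, $g,k_1,k_2,k_3$ are affine functions of $\ell$.
Hence their exponentials are separable, and so is the sign $(-1)^{k_3}=e^{\ii\pi k_3}$.
The factors $\Lambda$ and $(2l_3+1)^{-1/2}$ are separable, and an affine function is a sum of three separable ones.
So Step~2 produces $O(R^4)$ terms.
By Lemma~\ref{lem:gaunt}, the output has rank $O(R^4L^2)$ and cost $O(R^4L^2\log^2L)$.

By Lemma~\ref{lem:factor}, the output is $\mM_L(w)$, where $w_\ell$ is a product of four ratios $\tilde h/h$,
evaluated at $g,k_1,k_2,k_3$. Since $0\le k_i\le g\le2L$, we get
\begin{equation}\label{eq:w}
0\le w_\ell\le1\ \text{ for all }\ell,\qquad w_\ell\ge1-\eps\ \text{ if }\min(k_1,k_2,k_3)\ge A.
\end{equation}
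The choice $A=0$ proves (ii).

Every integer triple in $[L/2,L]^3$ is a path, and different paths have disjoint supports. Therefore
\begin{equation}\label{eq:norm}
\|\mM_L\|^2=\sum_{\ell\in\Pi_L}(2l_3+1)\ge(L+1)^4/8 .
\end{equation}
For (i), take $A=\lfloor\eps^2L\rfloor$. Then $(B+1)/(A+1)=O(\eps^{-2})$, so $R=O(\log^2(1/\eps))$.
When the other two degrees are fixed, at most $2A$ values of $l_i$ give $0\le k_i<A$.
So at most $6A(L+1)^2$ paths have $\min_ik_i<A$. By \eqref{eq:w} and \eqref{eq:norm},
\[
\|\mM_L-\mM_L(w)\|^2\le\eps^2\|\mM_L\|^2+6A(L+1)^2(2L+1)\le97\,\eps^2\|\mM_L\|^2 .
\]
Replacing $\eps$ by $\eps/10$ proves (i).

For (iii), flatten $\mM_L$ to a matrix with rows $(l_3,m_3)$.
The rows are orthogonal. The squared norm of a row is the number of paths in $\Pi_L$ that end in $l_3$, which is at most $(L+1)^2$.
If $\mT$ has rank $r$, then its flattening has rank at most $r$, and the Eckart--Young theorem gives
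\[
\|\mM_L-\mT\|^2\ge\|\mM_L\|^2-r(L+1)^2 .
\]
Together with \eqref{eq:norm}, this proves (iii).
\end{proof}

\begin{corollary}\label{cor:full}
For each fixed $\eps$, we have $\rank_{\eps\|\mM_L\|}(\mM_L)=\Theta(L^2)$.
For absolute error $\eps$, we have $\rank_\eps(\mM_L)=O(L^2\log^8(L/\eps))$.
Both upper bounds are attained by exactly equivariant tensors.
\end{corollary}

\begin{proof}
The first statement combines (i) and (iii).
For the second, use (ii) with accuracy $\eps/\|\mM_L\|$ and note that $\|\mM_L\|=O(L^2)$.
Every tensor $\mM_L(w)$ is equivariant.
\end{proof}

The usual passage to real spherical harmonics is a unitary change of basis in each $V_l$, combined with a separable phase.
The real part of a complex outer product has real rank at most four, so the same bounds hold over $\R$.

Theorem~\ref{thm:full} counts exact arithmetic operations.
In part (ii), the individual scalings $e^{\pm t_rl_i/2}$ can be exponentially large in $L$,
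and we do not claim that this decomposition is stable in floating point.

\section{Approximate ranks for a single path}\label{sec:path}

For one path, an integral over the sphere still needs about $L^2$ nodes and gains nothing.
We use the recurrence given by the Casimir operator instead.

\subsection{Weighted convolutions}

For $f:\Z^2\to\C$, let
\[
\mT_n(f)\coloneqq\sum_{0\le x,y<n}f(x,y)\;e_x\otimes e_{y-x}\otimes e_y .
\]
This is the tensor of the weighted convolution $(u,v)\mapsto\big(\sum_xf(x,y)u_xv_{y-x}\big)_y$.

\begin{definition}
A function $f:\Z^2\to\C$ with $|f|\le1$ is a \emph{Jacobi kernel of degree $d$} if there are
$\alpha,\beta\in\R[x,y]$ of degree at most $d$, with $\alpha\ne0$, such that $a\coloneqq\sqrt{|\alpha|}$ satisfies
\begin{equation}\label{eq:jacobi}
a(x+\hf,y)f(x+1,y)+a(x-\hf,y)f(x-1,y)=\beta(x,y)f(x,y)\qquad\text{on }\Z^2 .
\end{equation}
\end{definition}

No relation between different values of $y$ is assumed, and the coefficients of $\alpha,\beta$ may have any size.

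\begin{example}\label{ex:cg}
Fix a path. Put $x=l_1+m_1$ and $y=l_1+l_2+m_3$, so that $y-x=l_2+m_2$.
Let $f(x,y)$ be the corresponding Clebsch--Gordan coefficient, and let $f(x,y)=0$ if some $|m_i|>l_i$.
By \eqref{eq:casimir}, equation \eqref{eq:jacobi} holds with
\begin{align*}
\alpha(x+\hf,y)&=(2l_1-x)(x+1)(y-x)(2l_2-y+x+1),\\
\beta(x,y)&=l_3(l_3+1)-l_1(l_1+1)-l_2(l_2+1)-2(x-l_1)(y-x-l_2).
\end{align*}
It holds on all of $\Z^2$, since $\alpha(x+\hf,y)=0$ whenever exactly one of $(x,y)$ and $(x+1,y)$
lies in the region $|m_1|\le l_1$, $|m_2|\le l_2$.
So $f$ is a Jacobi kernel of degree $4$, and $\mC_\ell$ is a subtensor of $\mT_n(f)$ for $n=2(l_1+l_2)+1$.
The same is true for the half-integer spins of $\mathrm{SU}(2)$.
\end{example}

\subsection{Decompositions on blocks}

A \emph{block} of side $b$ with corner $z\in\Z^2$ is the set $z+\{0,\dots,b-1\}^2$.
A \emph{chirp} is a function $\varphi(x)\chi(y)e^{\ii\sigma xy}$ with $\sigma\in\R$.
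Chirps are cheap, by the device of Bluestein \cite{Blu}.

\begin{lemma}\label{lem:chirp}
If $f$ equals a chirp on a block of side $b\ge2$ and vanishes elsewhere,
then $\mT_n(f)$ has rank at most $2b-1$ and cost $O(b\log b)$.
\end{lemma}

\begin{proof}
Since $2xy=x^2+y^2-(y-x)^2$, diagonal scalings of the three factors reduce us to the case $f=1$ on the block $I\times J$.
For $x\in I$, $y\in J$ and $x'\in J-I$, we have $|x+x'-y|\le2b-2$.
So the indicator of $x'=y-x$ is the mean of $\zeta^x\zeta^{x'}\zeta^{-y}$ over the $(2b-1)$-th roots of unity $\zeta$.
This decomposition is evaluated by three Fourier transforms.
\end{proof}

Fix a Jacobi kernel $f$ of degree $d$. Let $P$ be the product of the nonzero polynomials among
$\alpha$, $\beta^2-4\alpha$ and $\beta^2+4\alpha$.
For $z\in\Z^2$, let $\dist(z)\in[0,\infty]$ be the distance, in the maximum norm, from $z$ to the zero set of $P$ in $\C^2$.
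Far from this curve, $f$ is close to a short sum of chirps.

\begin{lemma}\label{lem:block}
There is a constant $C_0\ge512$, depending only on $d$, with the following property.
Let $K,b\ge1$ be integers and $z\in\Z^2$. Suppose that $H\coloneqq b^{3/2}$ satisfies $H\ge C_0K$ and $\dist(z)>C_0H$.
Then, on the block of side $b$ with corner $z$, the kernel $f$ differs by $O(H^22^{-K})$ from a sum of $O(K)$ chirps.
The factors $\varphi,\chi$ of these chirps are bounded by $(2^KH)^{O(1)}$.
\end{lemma}

Lemma~\ref{lem:block} is proved in the Appendix.
The exponent $3/2$ has a simple origin.
The phase of $f$ has third derivatives of size $H^{-2}$, so it is quadratic up to a bounded error on a block of side $H^{2/3}$.
Removing an explicit phase on blocks and expanding the rest is also the principle of
butterfly algorithms for oscillatory matrices \cite{CDY}.

\begin{lemma}\label{lem:count}
For $t\ge1$, the number of $z\in\{0,\dots,n-1\}^2$ with $\dist(z)\le t$ is $O(nt)$, with a constant depending only on $d$.
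\end{lemma}

\begin{proof}
Let $e=\deg P\le5d$ and $v_j=(1,j)$ for $0\le j\le e$.
We claim that, for a large constant $C$, the inequality $\dist(z)\le t$ forces one of the polynomials
$s\mapsto P(z+sv_j)$ to vanish somewhere in the complex disc $|s|\le Ct$.
Suppose that none does. Write $P(z+\zeta)=\sum_kP_k(\zeta)$ with $P_k$ homogeneous of degree $k$.
Then $P(z)\ne0$, and factoring each of these polynomials gives
\[
|P_k(v_j)|\le\binom ek(Ct)^{-k}|P(z)|.
\]
A binary form of degree at most $e$ is recovered from its values at $v_0,\dots,v_e$ by interpolation.
Hence $|P(z+\zeta)-P(z)|=O(|P(z)|/C)$ for $\|\zeta\|_\infty\le t$.
For large $C$ this gives $\dist(z)>t$, which proves the claim.

For each $j$, the square is covered by $O(n)$ lattice lines of direction $v_j$.
The polynomial $P$ vanishes identically on at most $e$ of them, and these carry $O(n)$ points of the square.
On each other line it has at most $e$ complex roots, and $O(t)$ integer parameters $s$ lie within $Ct$ of a root.
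\end{proof}

\subsection{The subquadratic bound}

\begin{theorem}\label{thm:conv}
Let $f$ be a Jacobi kernel of degree $d$ and let $n\ge2$.
There is a function $\tilde f$ with $\|\mT_n(f)-\mT_n(\tilde f)\|\le\eps$ and
\[
\rank\mT_n(\tilde f)=O\big(n^{4/3}\log(n/\eps)\big),\qquad
\cost\mT_n(\tilde f)=O\big(n^{4/3}\log(n/\eps)\log n\big).
\]
The implied constants depend only on $d$.
\end{theorem}

\begin{proof}
By enlarging $n$ and restricting afterwards, we may assume that $n$ is a power of two.
Choose $K=O(\log(n/\eps))$ so that the error in Lemma~\ref{lem:block} is at most $\eps/n$ for every $b\le n$.
Let $b_0$ be the least power of two with $b_0^{3/2}\ge C_0K$.
If $b_0>n$, then $n^2=O(nK)$ and we take $\tilde f=f$. So assume that $b_0\le n$.

Call a dyadic block of side $b\ge b_0$ with corner $z$ \emph{good} if $\dist(z)>C_0b^{3/2}$, and \emph{bad} otherwise.
Start from the whole square, and split every bad block of side greater than $b_0$ into four.
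This ends with a partition into good blocks and bad blocks of side $b_0$.
On a good block, let $\tilde f$ be the sum of chirps from Lemma~\ref{lem:block}. On a bad block, let $\tilde f=f$.
Then $|f-\tilde f|\le\eps/n$ on the square, which gives the error bound.

Every point $z'$ of a bad block of side $b$ has $\dist(z')\le2C_0b^{3/2}$.
By Lemma~\ref{lem:count}, the bad blocks of side $b$ contain $O(nb^{3/2})$ points in total. So their number is
\[
N_b=O\big(\min\{n\,b^{-1/2},\ n^2b^{-2}\}\big).
\]
In particular, the bad blocks of the partition contain $O(nK)$ points, and we spend one outer product on each point.
Every good block of the partition is the whole square or a quarter of a bad block.
So the sum of the sides of the good blocks is at most
\[
n+\sum_b2bN_b=n+O\Big(\sum_{b\le n^{2/3}}n\,b^{1/2}+\sum_{b>n^{2/3}}\frac{n^2}b\Big)=O(n^{4/3}),
\]
where $b$ runs over powers of two.
By Lemma~\ref{lem:chirp}, a good block of side $b$ contributes $O(Kb)$ to the rank and $O(Kb\log n)$ to the cost.
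The theorem follows.
\end{proof}

Applying Theorem~\ref{thm:conv} to Example~\ref{ex:cg} gives our second main result.

\begin{corollary}\label{cor:path}
For every path $\ell$ with $l_1,l_2\le L$, there is a tensor within distance $\eps$ of $\mC_\ell$ whose rank is
$O(L^{4/3}\log(L/\eps))$ and whose cost is $O(L^{4/3}\log(L/\eps)\log L)$.
\end{corollary}

This algorithm consists of diagonal scalings, Fourier transforms, one layer of products, and sums.
By Lemma~\ref{lem:block}, all its constants have modulus $(L/\eps)^{O(1)}$.
So arithmetic with $O(\log(L/\eps))$ bits is enough for inputs of norm one.

\section{Conclusions and Questions}\label{sec:end}

We have shown the following.
\begin{enumerate}
\item[1)] The rank needed to approximate $\mM_L$ with a fixed relative error is $\Theta(L^2)$ (Corollary~\ref{cor:full}).
\item[2)] All paths can be normalized to accuracy $\eps$ at once, with exact equivariance,
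in $L^2\log^{O(1)}(L/\eps)$ operations (Theorem~\ref{thm:full}).
\item[3)] A single path can be evaluated to accuracy $\eps$ in $O(L^{4/3}\log^2(L/\eps))$ operations (Corollary~\ref{cor:path}).
\end{enumerate}

These bounds are asymptotic, and we have not tried to make the constants small.
They concern approximations and do not improve the bounds on the exact ranks.
Also, for a single path we have no superlinear lower bound.

\begin{question}
Is $\rank_{1/L}(\mC_{(L,L,L)})=O(L^{4/3-c})$ for some $c>0$? Is the exact rank of this tensor $o(L^2)$?
\end{question}

Our treatment of $\mM_L$ relies on the special form of its weights.

\begin{question}
Is there a $c>0$ such that $\rank_{1/L}(\mM_L(w))=O(L^{4-c})$ for all weights with $|w_\ell|\le1$?
\end{question}

\appendix
\section{The proof of Lemma~\ref{lem:block}}

For fixed $y$, the kernel is determined by two boundary values, and these can be absorbed into the factors $\chi(y)$.
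It remains to show that the solution operator of \eqref{eq:jacobi}, after removing a phase, is holomorphic and not too large in $y$.
There are two regimes.
\begin{itemize}
\item If the two characteristic roots of \eqref{eq:jacobi} are very close, the solutions vary slowly. This is Step~2.
\item Otherwise we split the recurrence into two first order ones, up to a tiny error. This is done in Steps~3--6.
\end{itemize}
The splitting is a discrete WKB expansion. Its leading term for Clebsch--Gordan coefficients appears in \cite{SG2},
and repeated correction with Cauchy estimates is familiar from adiabatic theory \cite{Nen}.
We prove all the estimates that we use.

\begin{proof}[Proof of Lemma~\ref{lem:block}]
We choose a small absolute constant $\delta>0$, then a large absolute constant $C_1$, and finally $C_0$, large in terms of $\delta$, $C_1$ and $d$.
Outside Step~2, the implied constants do not depend on these choices.
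Let $\D_r=\{(x,y)\in\C^2:|x|,|y|\le r\}$, and write $F_\pm(x,y)=F(x\pm\hf,y)$ for any function $F$.
Since $H\ge512$, we have $b\le H/8$.

\medskip
\emph{Step 1: normalization.}
A translate of a chirp is a chirp, so we may assume that $z=0$.
Let $Q$ be a polynomial of degree at most $2d$ without zeros in $\D_{C_0H}$.
For $\zeta\in\D_H$, all roots of $t\mapsto Q(t\zeta)$ have modulus greater than $C_0$. Hence
\begin{equation}\label{eq:flat}
|Q(\zeta)/Q(0)-1|\le(1+1/C_0)^{2d}-1\le\delta\qquad(\zeta\in\D_H).
\end{equation}
This applies to $\alpha$. Changing the sign of $\alpha$ if necessary, and dividing \eqref{eq:jacobi} by a constant, we may assume that $\alpha(0)=1$.
Then $a$ extends from the real points of $\D_H$ to the holomorphic function $\sqrt\alpha=1+O(\delta)$.
Replacing $f$ by $(-1)^xf$ if necessary, we may assume that $\beta(0)\ge0$. Put
\[
\Delta\coloneqq\beta^2-4\alpha,\qquad\gamma\coloneqq|\Delta(0)|^{1/2}.
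\]
Either $\Delta$ is the zero polynomial, or \eqref{eq:flat} applies to it.

\medskip
\emph{Step 2: the case $\gamma H\le C_1K$.}
Here $\gamma\le C_1/C_0$ is small, and $\beta=2a\sqrt{1+\Delta/(4\alpha)}=2a+O(\gamma^2)$ on $\D_H$.
Put $\omega=\gamma+1/H$. By Cauchy's estimate for the second derivative of $a$,
\[
W\coloneqq\beta-a_+-a_-=O(\omega^2)\qquad\text{on }\D_{H/2}.
\]
Fix an integer $y$ with $0\le y<b$, and omit it from the notation.
With $v(x)=a(x+\hf)\big(f(x+1)-f(x)\big)/\omega$, equation \eqref{eq:jacobi} becomes
\[
v(x)=v(x-1)+\frac{W(x)}\omega f(x),\qquad f(x+1)=f(x)+\frac{\omega}{a(x+\hf)}\,v(x).
\]
So $(f(x+1),v(x))$ is obtained from $(f(x),v(x-1))$ by a matrix $I+O(\omega)$.
This matrix is holomorphic in $y$, with the same bound, for $|y|\le H/2$.
A product of at most $b$ such matrices has norm $e^{O(\omega H)}=e^{O(K)}$. Therefore, on the block,
\[
f(x,y)=F_1(x,y)f(0,y)+F_2(x,y)v(-1,y),
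\]
where $v(-1,y)=O(H)$, and the $F_i(x,\cdot)$ are holomorphic and bounded by $e^{O(K)}$ for $|y|\le2b$.
Expand them in powers of $y/(2b)$ and keep $O(K)$ terms.
This gives $O(K)$ chirps with $\sigma=0$ and error $O(H2^{-K})$.
Cauchy's estimate bounds their factors as required.

\medskip
\emph{Step 3: the characteristic root.}
From now on $\gamma H>C_1K$. With $\kappa\coloneqq\min(\gamma,1)$, we then have
\begin{equation}\label{eq:gap}
\kappa H\ge C_1K.
\end{equation}
Take the holomorphic square root of $\Delta$ on $\D_H$ whose value at $0$ is $\gamma$ or $\ii\gamma$. Define
\[
u_0\coloneqq\frac{\beta+\sqrt\Delta}2,\qquad\lambda\coloneqq\frac{u_0}a,\qquad U\coloneqq|u_0(0)|.
\]
Since $u_0\cdot(\beta-\sqrt\Delta)/2=\alpha$, the function $u_0$ has no zeros.
If $\Delta(0)>0$, then $U=(\sqrt{4+\gamma^2}+\gamma)/2$. If $\Delta(0)<0$, then $U=1$ and $\gamma\le2$.
In both cases $U\asymp1+\gamma$.

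By \eqref{eq:flat}, $|\beta^2-\beta(0)^2|\le\tau^2$ on $\D_H$ for some $\tau=O(\sqrt\delta\,U)$.
So each value of $\beta$ lies within $\tau$ of $\beta(0)$ or of $-\beta(0)$.
As $\D_H$ is connected, this implies $|\beta-\beta(0)|\le3\tau$. For small $\delta$ we conclude that, on $\D_H$,
\begin{equation}\label{eq:mu}
\frac{u_0}{u_0(0)}=1+O(\sqrt\delta),\qquad\lambda^{-1}=O(1),\qquad
\mu\coloneqq1-\lambda^{-2}=\frac{\sqrt\Delta}{u_0},\quad|\mu|\asymp\kappa .
\end{equation}

We also need the modulus of $\lambda$.
If $\Delta(0)<0$, then at real points $\beta$ is real and $\sqrt\Delta$ is imaginary, so $|\lambda|=1$ there.
If $\Delta(0)>0$, then $\lambda-\lambda^{-1}=\sqrt\Delta/a$ has positive real part on $\D_H$.
So $|\lambda|$ never equals $1$, and from $\lambda(0)>1$ we get $|\lambda|>1$ on all of $\D_H$.

\medskip
\emph{Step 4: an approximate Riccati solution.}
Put $E(u)\coloneqq u_++\alpha_-/u_--\beta$. We construct a holomorphic function $u$ such that
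\begin{equation}\label{eq:riccati}
u=u_0\big(1+O(1/H)\big),\qquad E(u)=O(2^{-K}U)\qquad\text{on }\D_{3H/8}.
\end{equation}
By Cauchy's estimates and \eqref{eq:gap}, on $\D_{H/2}$,
\[
E(u_0)=\frac{\beta_++\beta_--2\beta}2+\frac{(\sqrt\Delta)_+-(\sqrt\Delta)_-}2
=O\Big(\frac U{H^2}+\frac\gamma H\Big)=O\Big(\frac{\kappa U}H\Big).
\]
Let $r_j=H/2-jH/(8K)$ for $0\le j\le K$. Consecutive radii differ by at least $1$. Define recursively
\[
h_j\coloneqq-E(u_j)/\mu,\qquad u_{j+1}\coloneqq u_j+h_j\qquad\text{on }\D_{r_j},
\]
and let $e_j$ be the maximum of $|E(u_j)|$ on $\D_{r_j}$.
We show by induction that $e_j\le2^{-j}e_0$.

Suppose that this holds up to some $j<K$. Then $h_i=O(2^{-i}U/H)$ for $i\le j$.
So $u_j$ and $u_{j+1}$ are both of the form $u_0(1+O(1/H))$, with a constant independent of $j$.
In particular they have no zeros. Write $h=h_j$. Since $E(u_j)=-h+\lambda^{-2}h$, we have on $\D_{r_{j+1}}$
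\[
E(u_{j+1})=(h_+-h)+\lambda^{-2}(h-h_-)+\Big(\lambda^{-2}-\Big(\frac{\alpha}{u_ju_{j+1}}\Big)_-\Big)h_- .
\]
We know that $h=O(e_j/\kappa)$ on $\D_{r_j}$.
By Cauchy's estimate, the first two terms are $O(Ke_j/(\kappa H))$.
In the third term, $\alpha/(u_ju_{j+1})=\lambda^{-2}+O(1/H)$ and $\lambda^{-2}-\lambda_-^{-2}=O(1/H)$, so it is $O(e_j/(\kappa H))$.
By \eqref{eq:gap}, $e_{j+1}=O(e_j/C_1)$, which is at most $e_j/2$ for large $C_1$.
This completes the induction, and $u=u_K$ satisfies \eqref{eq:riccati}.

The argument is symmetric under exchanging the shifts $+$ and $-$.
So there is also a holomorphic $\tilde u=u_0(1+O(1/H))$ with
$\tilde E\coloneqq\tilde u_-+\alpha_+/\tilde u_+-\beta=O(2^{-K}U)$ on $\D_{3H/8}$.

\medskip
\emph{Step 5: splitting the recurrence.}
Put $\rho=a/u$ and $\tilde\rho=a/\tilde u$. Both are of the form $\lambda^{-1}(1+O(1/H))$.
Fix an integer $y$ with $0\le y<b$ and omit it again. For integers $0\le x\le b$, let
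\[
v(x)\coloneqq u(x+\hf)f(x)-a(x+\hf)f(x+1),\qquad
\tilde v(x)\coloneqq\tilde u(x+\hf)f(x+1)-a(x+\hf)f(x).
\]
These numbers are $O(U)$. Substituting \eqref{eq:jacobi} gives, for $1\le x\le b$,
\[
v(x)=\rho(x-\hf)\,v(x-1)+E(u)(x)f(x),\qquad
\tilde v(x-1)=\tilde\rho(x+\hf)\,\tilde v(x)+\tilde E(x)f(x).
\]
At real points, $|\rho|$ and $|\tilde\rho|$ are at most $1+O(1/H)$, by Step~3.
Solving the first equation forwards and the second backwards, we obtain
\[
v(x)=v(0)\prod_{j=1}^x\rho(j-\hf)+O(b2^{-K}U),\qquad
\tilde v(x)=\tilde v(b)\prod_{j=x+1}^b\tilde\rho(j+\hf)+O(b2^{-K}U).
\]
The kernel is recovered as $f(x)=S(x+\hf)v(x)+\tilde S(x+\hf)\tilde v(x)$, where
\[
S\coloneqq\frac{\tilde u}{u\tilde u-\alpha},\qquad\tilde S\coloneqq\frac a{u\tilde u-\alpha}.
\]
By \eqref{eq:gap} and \eqref{eq:mu}, $u\tilde u-\alpha=u_0^2(\mu+O(1/H))$ has modulus $\asymp\kappa U^2$.
So $S$ and $\tilde S$ are holomorphic and $O(H/U)$ on $\D_{3H/8}$. Hence, on the block,
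\begin{equation}\label{eq:split}
f(x,y)=\frac{v(0,y)}U\,F(x,y)+\frac{\tilde v(b,y)}U\,\tilde F(x,y)+O(H^22^{-K}),
\end{equation}
where
\[
F(x,y)\coloneqq U\,S(x+\hf,y)\prod_{j=1}^x\rho(j-\hf,y),\qquad
\tilde F(x,y)\coloneqq U\,\tilde S(x+\hf,y)\prod_{j=x+1}^b\tilde\rho(j+\hf,y).
\]
For each integer $0\le x<b$, these two functions are holomorphic in the disc $|y|\le2b$.

\medskip
\emph{Step 6: removing the phase.}
We claim that there is a real $\sigma$ such that
\begin{equation}\label{eq:bounded}
F(x,y)\,e^{\ii\sigma xy}=O(H),\qquad\tilde F(x,y)\,e^{\ii\sigma(b-x)y}=O(H)
\end{equation}
for all integers $0\le x<b$ and all complex $y$ with $|y|\le2b$.

If $\Delta(0)>0$, then $|\rho|,|\tilde\rho|\le1+O(1/H)$ at complex points too, and $\sigma=0$ works.

Suppose that $\Delta(0)<0$. By \eqref{eq:mu}, $\theta\coloneqq\log(\lambda/\lambda(0))$ is holomorphic and bounded on $\D_H$.
By Step~3, $|\lambda(0)|=1$ and $\theta$ is purely imaginary at real points.
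So $\partial_y\theta(0)=\ii\sigma$ with $\sigma$ real.
The second derivatives of $\theta$ are $O(H^{-2})$ on $\D_{H/2}$. For real $\xi$ and complex $y$ with $|\xi|,|y|\le2b$, it follows that
\[
\theta(\xi,y)=\theta(\xi,0)+\ii\sigma y+O(b^2/H^2).
\]
Since $H^2=b^3$, the numbers $\rho(\xi,y)e^{\ii\sigma y}$ and $\tilde\rho(\xi,y)e^{\ii\sigma y}$ have modulus
\[
\exp O\big(b^2/H^2+1/H\big)=\exp O(1/b).
\]
A product of at most $b$ of them is $O(1)$, and \eqref{eq:bounded} follows.

Finally, expand the two functions in \eqref{eq:bounded} in powers of $y/(2b)$ and keep the first $K$ terms.
The coefficients depend only on $x$ and are $O(H)$. The error is $O(H2^{-K})$ for $0\le y<b$.
For real $y$ the exponentials in \eqref{eq:bounded} have modulus one.
Substituting into \eqref{eq:split}, we have written $f$ on the block as a sum of $2K$ chirps, with factors of size $O(H)$,
plus an error $O(H^22^{-K})$.
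\end{proof}

\end{document}
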